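\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{introA}{Theorem~\ref{thm:main}}
\newtheorem*{introB}{Theorem~\ref{thm:norm}}
\newtheorem*{introC}{Theorem~\ref{thm:kraus}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\lin}{\operatorname{lin}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\op}{{\mathrm{op}}}
\newcommand{\vnten}{\bar\otimes}

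\begin{document}

\title{Quantum graphs of unbounded degree: Kraus operators and weights of weak type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\varphi$ be a nfs weight on a von Neumann algebra $M$. Daws showed that an integrable projection $e\in M\vnten M^\op$, that is, a quantum graph of bounded degree, has an adjacency operator whose Kraus operators form a basis of the Hilbert module of $e$. We determine exactly when the integrability hypothesis can be removed. The conclusion holds for every $e$ if and only if $M$ is finite or the Haagerup density of $\varphi$ satisfies a local weak-$L^1$ estimate. For an individual $e$, it holds if and only if the adjacency operator is completely lower semicontinuous, if and only if the bounded operators in the module are weak$^*$-dense. Norm density, by contrast, already forces bounded degree. Under the weak-$L^1$ condition we also obtain a Galois connection with Weaver's quantum relations. No separability is assumed.
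\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{quantum graph} over a finite-dimensional von Neumann algebra $M$ can be presented in three ways: as a bimodule of operators over the commutant $M'$, following Weaver \cite{Weaver} (see also \cite{DSW}); as a projection $e\in M\otimes M^\op$; or, once a state is chosen, as a completely positive adjacency operator $A$, see \cite{MRV,DawsSurvey}. Wasilewski \cite{Was} extended this dictionary to infinite products of matrix algebras, where $A$ can be written as $x\mapsto\sum_i\alpha_ix\alpha_i^*$ using a suitable basis of the bimodule. Relations between two different algebras are studied in \cite{DawsRel}.

The general case, of a von Neumann algebra $M$ with a normal faithful semifinite (nfs) weight $\varphi$, acting on $H=L^2(M)$, was taken up by Daws in \cite{Daws}. A projection $e\in M\vnten M^\op$ has as its image an $M'$-bimodule $V$ of Hilbert--Schmidt operators, called an \emph{HS quantum relation}, and hence gives a self-dual Hilbert module $\mc B_{M'}(H,V)$. An operator $\alpha$ in the definition ideal of the operator-valued weight $\varphi^{-1}$ gives an element $\hat\alpha\in\mc B_{M'}(H,HS(H))$, and the operator bimodule attached to $e$ is
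\[ S=\{\alpha\in\mf n_{\varphi^{-1}}:\im\hat\alpha\subseteq V\}\subseteq\mc B(H). \]
We write $\hat S=\{\hat\alpha:\alpha\in S\}$. The main results of \cite{Daws} on adjacency operators concern \emph{integrable} projections, those for which the degree $(\id\otimes\varphi^\op)(e)$ is bounded. For such $e$, the module has an orthogonal basis $(\hat\alpha_i)$ with $\alpha_i\in S$, and $A(x)=\sum_i\alpha_ix\alpha_i^*$, \cite[Theorem~6.10]{Daws}. Moreover, integrability is equivalent to $\hat S=\mc B_{M'}(H,V)$, \cite[Theorem~6.15]{Daws}.

Integrability is restrictive: if $\varphi(1)=\infty$ then even the complete graph $e=1$ is excluded. It cannot simply be omitted, since for $M=\mc B(K)$ and a weight with unbounded density there are non-zero $V$ with $S=\{0\}$, \cite[Example~7.14]{Daws}. Our aim is to find the exact range in which the Kraus representation survives.

Every projection $e$ has an adjacency operator $A\colon\mf m_\varphi\to M$, see Section~\ref{sec:adj}. A \emph{Kraus representation} of $A$ is a family of bounded operators $(\alpha_i)$ on $H$ with $A(x)=\sum_i\alpha_ix\alpha_i^*$ for $x\in\mf m_\varphi^+$. Let $h_\varphi$ be the Haagerup density of $\varphi$, which is affiliated with the continuous core $(\widetilde M,\tau)$. We say that $\varphi$ is of \emph{weak type} when the central projections $z\in\widetilde M$ satisfying
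\[ \limsup_{\lambda\to\infty}\ \lambda\,\tau\big(z\,1_{(\lambda,\infty)}(h_\varphi)\big)<\infty \]
have supremum $1$. Our main result is the following.

\begin{introA}
The following are equivalent: (1) for every projection $e\in M\vnten M^\op$, the module $\mc B_{M'}(H,V)$ has an orthogonal basis $(\hat\alpha_i)$ with $\alpha_i\in S$, and $(\alpha_i)$ is a Kraus representation of $A$; (2) the map $V\mapsto S$ is injective; (3) $S\neq\{0\}$ whenever $V\neq\{0\}$; (4) $M$ is finite, or $\varphi$ is of weak type.
\end{introA}

All finite weights and all traces are of weak type, and in Section~\ref{sec:egs} we make the condition explicit. On $\mc B(K)$ it says that the density is bounded. On a II$_\infty$ factor with trace $\tau_0$, the weight $\tau_0(k\,\cdot\,)$ is of weak type exactly when $\tau_0(1_{(\lambda,\infty)}(k))=O(1/\lambda)$ as $\lambda\to\infty$. On a III$_\lambda$ factor with $0<\lambda\leq1$ only the finite weights qualify. A type III factor with separable predual carries an infinite weight of weak type exactly when its flow of weights has no invariant normal state. The theorem cannot be obtained by cutting a graph into pieces of bounded degree: even for a trace, a non-zero graph may have no non-zero subgraph of bounded degree, Example~\ref{eg:nosub}.

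On the way we prove two results about a single projection $e$, for arbitrary $M$ and $\varphi$. The first weakens the surjectivity in \cite[Theorem~6.15]{Daws} to norm density, and extends that theorem to graphs whose degree is finite but unbounded.

\begin{introB}
The projection $e$ is integrable if and only if $\hat S$ is norm dense in $\mc B_{M'}(H,V)$; otherwise, some partial isometry in this module is at distance $1$ from $\hat S$. The degree of $e$ is densely defined if and only if every element of the module is represented by a closed operator.
\end{introB}

The second identifies the condition which should replace integrability in \cite[Theorem~6.10]{Daws}. It is an operator-valued relative of Haagerup's characterisation of normal weights \cite{HaagerupWeights}.

\begin{introC}
The following are equivalent: (1) $\hat S$ is weak$^*$-dense in $\mc B_{M'}(H,V)$; (2) this module has an orthogonal basis in $\hat S$; (3) $A$ has a Kraus representation; (4) $A$ is completely lower semicontinuous; (5) for each normal state $\rho$ on $\mc B(H)$, the weight $\rho\otimes\varphi^\op$ is semifinite on $e(\mc B(H)\vnten M^\op)e$.
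\end{introC}

These conditions hold whenever $A$ induces a bounded operator on $L^2(M)$, and this gives a generalisation of \cite[Theorem~6.22]{Daws}, see Proposition~\ref{prop:A0}. In \cite[Section~6.4]{Daws}, Daws asks for a non-tracial version of his correspondence between HS quantum relations and Weaver's quantum relations. Theorem~\ref{thm:galois} supplies one for all weights of weak type. We also show that passing from $V$ to the weak$^*$-closure of $S$ is a bijection onto all of Weaver's relations only for products of matrix algebras, Corollary~\ref{cor:bij}.

The modules $\mc B_{M'}(H,V)$ and $S$, and the description of $\alpha\mapsto\hat\alpha$, are taken from \cite{Daws}. Our convexity arguments follow the pattern of the factorisation theorems of Nikishin and Maurey \cite{Nikishin,Maurey}. For semifinite algebras, the link between semifiniteness of a weight on every corner and measurability of its density goes back to Trunov \cite{Trunov}. Necessity in Theorem~\ref{thm:main} rests on the Haagerup--St\o rmer formula for the distance between unitary orbits \cite{HS}, applied in $\mathbb M_n\otimes M$. The formula is applied in the same algebras in the study of embezzlement \cite{LSWW}, where invariant states on the flow of weights also appear.

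\subsection{Background and notation}

Inner products are linear on the right, $\omega_{\xi,\eta}(x)=(\xi|x\eta)$, and $\omega_\xi=\omega_{\xi,\xi}$. For weights and operator-valued weights we refer to \cite{Tak}. A normal weight is semifinite exactly when the supports of the positive elements of finite weight have supremum $1$. If it is not semifinite, there is thus a non-zero projection $p$ such that the weight is infinite on every non-zero positive element of the corner defined by $p$.

Throughout, $H=L^2(M,\varphi)$, with GNS map $\Lambda$ and modular conjugation $J$. We put $N=M'$, and give $N$ the weight $\psi(Jx^*J)=\varphi(x)$, with GNS map $\Lambda'(JxJ)=J\Lambda(x)$. Every normal positive functional on $M$, or on $N$, is of the form $\omega_\xi$. From the theory of left and right bounded vectors, \cite[Sections~VI.1, VII.2]{Tak}, for $y\in N$ and $\eta\in H$ we have
\begin{gather}
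y\Lambda(b)=b\eta\ \ (b\in\mf n_\varphi)\quad\iff\quad y\in\mf n_\psi\text{ and }\Lambda'(y)=\eta, \label{eq:rb}\\
\psi(y^*y)=\sup\{\|y\Lambda(b)\|^2:b\in\mf n_\varphi,\ \|b\|\leq1\}. \label{eq:sup}
\end{gather}
The same holds with the roles of $\varphi$ and $\psi$ exchanged. Two technical lemmas are deferred to Appendix~\ref{sec:app}.

\section{Adjacency operators of unbounded degree}\label{sec:adj}

We identify $HS(H)$ with $H\otimes H$ by $|\xi\rangle\langle J\eta|\mapsto\xi\otimes\eta$. This turns $(M^\op,\varphi^\op)$ into $(N,\psi)$, acting on the second factor. The left and right actions of $M'$ become $N\otimes1$ and $1\otimes M$, and $\mc B_{M'}(H,HS(H))$ becomes
\[ E=\{t\in\mc B(H,H\otimes H):tx=(1\otimes x)t\ \ (x\in M)\}. \]
Put $Q=\mc B(H)\vnten N=(1\otimes M)'$. Then $QEN\subseteq E$, and $tt^*\in Q$ for $t\in E$. For $\xi\in H$ define $t_\xi\in N$ by $t_\xi\eta=t^*(\xi\otimes\eta)$.

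We regard the operator-valued weight $T=\id\otimes\psi$ as taking values in quadratic forms:
\[ T(x)(\xi)=\psi\big((\omega_\xi\otimes\id)(x)\big)\in[0,\infty]\qquad(x\in Q_+,\ \xi\in H). \]
Call $x$ \emph{integrable} if $T(x)$ is bounded on the unit ball of $H$. Note that $T(tt^*)(\xi)=\psi(t_\xi^*t_\xi)$.

By \cite[Propositions~6.8, 6.9]{Daws}, given $t\in E$ and $\alpha\in\mc B(H)$, we have $\alpha\in\mf n_{\varphi^{-1}}$ and $t=\hat\alpha$ if and only if
\begin{equation}\label{eq:hat}
t^*(\xi\otimes\Lambda(b))=b\alpha^*\xi\qquad(\xi\in H,\ b\in\mf n_\varphi),
\end{equation}
and such an $\alpha$ exists if and only if $tt^*$ is integrable. It follows that $\widehat{x\alpha y}=(x\otimes1)\hat\alpha y$ for $x,y\in N$.

An \emph{orthogonal basis} for $fE$, where $f\in Q$ is a projection, is a family of partial isometries $t_i\in E$ with $\sum_it_it_i^*=f$. The following is standard, see \cite{Paschke} or \cite[Appendix~B]{Daws}.

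\begin{lemma}\label{lem:cyclic}
For $\zeta\in H\otimes H$ there is a partial isometry $t\in E$ with image $\overline{(1\otimes M)\zeta}$. Consequently $fE$ has an orthogonal basis for each projection $f\in Q$.
\end{lemma}
\begin{proof}
Choose $\gamma\in H$ with $\|x\gamma\|=\|(1\otimes x)\zeta\|$ for $x\in M$. Let $t$ send $x\gamma$ to $(1\otimes x)\zeta$ and vanish on $(M\gamma)^\perp$. For the second claim, split the image of $f$ into cyclic subspaces.
\end{proof}

We shall also use that a right $N$-submodule of $fE$ is weak$^*$-dense exactly when the images of its elements span a dense subspace of $\im f$, \cite[Proposition~B.6]{Daws}.

Now let $e\in M\vnten N$ be any projection, with image $V$. Then $\mc B_{M'}(H,V)=eE$, and $\hat S$ consists of those $t\in eE$ with $tt^*$ integrable. For $b\in\mf n_\varphi$ define
\[ W_b\colon H\to V;\qquad W_b\xi=e(\xi\otimes\Lambda(b)). \]
For $x\in M$, $t\in eE$ and $\alpha\in S$ we have
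\begin{equation}\label{eq:W}
W_{xb}=(1\otimes x)W_b,\qquad t^*W_b\xi=t_\xi\Lambda(b),\qquad\hat\alpha^*W_b=b\alpha^*.
\end{equation}

\begin{definition}
The \emph{adjacency operator} of $e$ is the linear map $A\colon\mf m_\varphi\to M$ with
\[ A(a^*b)=W_a^*W_b=(\id\otimes\omega_{\Lambda(a),\Lambda(b)})(e)\qquad(a,b\in\mf n_\varphi). \]
The \emph{degree} of $e$ is $D=T(e)$.
\end{definition}

To see that $A$ is well-defined, suppose that $\sum_ka_k^*b_k=0$. By \eqref{eq:rb}, the functional $\sum_k\omega_{\Lambda(a_k),\Lambda(b_k)}$ vanishes on $\mf n_\psi^*\mf n_\psi$, and hence on $N$. When $e$ is integrable, $A$ is the restriction of the map $A_{e,e}$ of \cite[Section~6]{Daws}. In general, \eqref{eq:sup} gives
\begin{equation}\label{eq:deg}
D(\xi)=\sup\{(\xi|A(x)\xi):x\in\mf m_\varphi^+,\ x\leq1\}.
\end{equation}

\section{Norm closures}\label{sec:norm}

For $t\in E$ let $\beta_t$ be the operator $\xi\mapsto\Lambda'(t_\xi)$, with domain $\{\xi:t_\xi\in\mf n_\psi\}$. It is closed, by \eqref{eq:rb}. When it is densely defined, $\alpha=\beta_t^*$ is a closed densely defined operator satisfying \eqref{eq:hat} for $\xi$ in the domain of $\alpha^*$. We then say that $t$ is \emph{represented by a closed operator}.

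\begin{theorem}\label{thm:norm}
Let $e\in M\vnten N$ be a projection.
\begin{enumerate}[(1)]
\item If $e$ is not integrable, there is a partial isometry $t\in eE$ with $\|t-\hat\alpha\|\geq1$ for all $\alpha\in S$. Hence $e$ is integrable if and only if $\hat S$ is norm dense in $eE$.
\item The subspace $\{\xi:D(\xi)<\infty\}$ is dense in $H$ if and only if every $t\in eE$ is represented by a closed operator.
\end{enumerate}
\end{theorem}
\begin{proof}
For $t\in eE$ we have $T(tt^*)\leq\|t\|^2D$, which gives the ``only if'' statements. For the rest we use a gliding hump construction.

Let $z$ be the central projection with $Mz$ finite and $M(1-z)$ properly infinite. Choose $v_n\in M(1-z)$ with $v_m^*v_n=\delta_{mn}(1-z)$. There are orthogonal projections $(q_i)_{i\in I}$ in the centraliser of $\varphi$, each of finite weight, with sum $z$. Indeed, split $Mz$ into summands with faithful finite traces, and take spectral projections of the density of $\varphi$ on each summand. For finite $F\subseteq I$ put $q_F=\sum_{i\in F}q_i$, and consider the upward directed set
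\[ \mc X_F=\{q_G+y: G\subseteq I\setminus F\text{ finite},\ y\in\mf m_\varphi^+\cap M(1-z),\ \|y\|<1\}. \]
If $b\in\mf n_\varphi$ is a contraction then $\Lambda(bq_G)=Jq_GJ\Lambda(b)\to\Lambda(bz)$ as $G$ increases to $I$, and so $\|W_{bz}\xi\|\leq\sup_G\|W_{q_G}\xi\|$. With \eqref{eq:deg}, this shows that
\begin{equation}\label{eq:tail}
D(\xi)=(\xi|A(q_F)\xi)+\sup_{x\in\mc X_F}(\xi|A(x)\xi)\qquad(\xi\in H).
\end{equation}

Suppose that we choose inductively $x_n=q_{G_n}+y_n\in\mc X_{G_1\cup\dots\cup G_{n-1}}$ and $\xi_n\in H$. Set
\[ b_n=q_{G_n}+v_ny_n^{1/2},\qquad\zeta_n=W_{b_n}\xi_n. \]
Then $b_n^*b_n=x_n\leq1$, and the range projections $p_n$ of the $b_n$ are mutually orthogonal. So $(1\otimes p_m)\zeta_n=\delta_{mn}\zeta_n$. Apply Lemma~\ref{lem:cyclic} to $\sum_n\epsilon_n\zeta_n$, for sufficiently small $\epsilon_n>0$. We obtain a partial isometry $t\in eE$ whose image contains every $\zeta_n$. It remains to make suitable choices.

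(1) If $D$ is unbounded then, by \eqref{eq:tail}, we can arrange that $\|\xi_n\|=1$ and $\|\zeta_n\|\geq n$. For $\alpha\in S$, \eqref{eq:W} gives
\[ \|(t-\hat\alpha)^*\zeta_n\|\geq\|t^*\zeta_n\|-\|b_n\alpha^*\xi_n\|\geq\|\zeta_n\|-\|\alpha\|. \]
Divide by $\|\zeta_n\|$ and let $n\to\infty$.

(2) Suppose that $\xi_0\neq0$ is orthogonal to $\{\xi:D(\xi)<\infty\}$. Fix $F$. As $x$ increases in $\mc X_F$ the operators $(1+A(x))^{-1}$ decrease, so $\eta_x=(1+A(x))^{-1}\xi_0$ converges in norm, say to $\eta$. For $x'\leq x$ in $\mc X_F$,
\[ (\eta_x|A(x')\eta_x)\leq\|\eta_x\|^2+(\eta_x|A(x)\eta_x)=(\eta_x|\xi_0)\leq\|\xi_0\|^2. \]
Hence $D(\eta)<\infty$ by \eqref{eq:tail}, and so $(\eta_x|\xi_0)\to0$. Taking $\xi_n=\eta_{x_n}$, we can therefore arrange that $\|\xi_n\|^2+\|\zeta_n\|^2\leq1/n$. Now $\xi_0=\xi_n+W_{b_n}^*\zeta_n$, so for $\xi$ in the domain of $\beta_t$,
\[ (\xi|\xi_0)=(\xi|\xi_n)+(t^*W_{b_n}\xi|t^*\zeta_n)=(\xi|\xi_n)+(b_n\beta_t\xi|t^*\zeta_n)\longrightarrow0. \]
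Thus $\beta_t$ is not densely defined.
\end{proof}

\section{Kraus representations}\label{sec:kraus}

We turn to weak$^*$-density, and to the matching property of $A$.

\begin{definition}
Let $\mc P$ be the set of positive matrices $x=(x_{jk})\in\mc B(\ell^2)\vnten M$ with finitely many non-zero entries, all in $\mf m_\varphi$. We say that $A$ is \emph{completely lower semicontinuous} if, for each sequence $(\xi_j)$ in $H$ with $\sum_j\|\xi_j\|^2<\infty$, the function
\begin{equation}\label{eq:lsc}
x\mapsto\sum_{j,k}(\xi_j|A(x_{jk})\xi_k)
\end{equation}
is $\sigma$-weakly lower semicontinuous on $\mc P$.
\end{definition}

For a normal state $\rho=\sum_j\omega_{\xi_j}$ on $\mc B(H)$, we write $(\rho\otimes\psi)(x)=\psi((\rho\otimes\id)(x))=\sum_jT(x)(\xi_j)$ for $x\in Q_+$.

\begin{theorem}\label{thm:kraus}
For a projection $e\in M\vnten N$, the following are equivalent:
\begin{enumerate}[(1)]
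\item $\hat S$ is weak$^*$-dense in $eE$;
\item $eE$ has an orthogonal basis $(\hat\alpha_i)$ with each $\alpha_i\in S$;
\item there is a family $(\alpha_i)$ in $\mc B(H)$ with $A(x)=\sum_i\alpha_ix\alpha_i^*$ for $x\in\mf m_\varphi^+$, the sum converging strongly;
\item $A$ is completely lower semicontinuous;
\item for every normal state $\rho$ on $\mc B(H)$, the weight $\rho\otimes\psi$ is semifinite on $eQe$.
\end{enumerate}
Any family as in (2) satisfies (3).
\end{theorem}
\begin{proof}
(1)$\Rightarrow$(2). The integrable elements $\hat\alpha\hat\alpha^*$, for $\alpha\in S$, have supports with supremum $e$. By Lemma~\ref{lem:orth}, $e$ is a sum of orthogonal integrable projections $f_k\in Q$. Take the union of orthogonal bases for the modules $f_kE$. Each member $t$ has $tt^*\leq f_k$ for some $k$, and so lies in $\hat S$.

(2)$\Rightarrow$(3). By \eqref{eq:W}, $A(b^*b)=\sum_iW_b^*\hat\alpha_i\hat\alpha_i^*W_b=\sum_i\alpha_ib^*b\alpha_i^*$ for $b\in\mf n_\varphi$.

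(3)$\Rightarrow$(4). The function \eqref{eq:lsc} is the sum over $i$ of the normal positive functionals given by the vectors $(\alpha_i^*\xi_j)_j\in\ell^2\otimes H$.

(4)$\Rightarrow$(5). Write $\rho=\sum_j\omega_{\xi_j}$. Let $R$ be the space of finitely supported rows $b=(b_j)$ with entries in $\mf n_\varphi$, placed in the first row of $\mc B(\ell^2)\vnten M$. Define
\[ \Gamma\colon R\to V;\qquad\Gamma(b)=\sum_jW_{b_j}\xi_j. \]
Then $\|\Gamma(b)\|^2$ is the value of \eqref{eq:lsc} at $b^*b$, so the seminorm $\|\Gamma(\cdot)\|$ is $\sigma$-strongly lower semicontinuous. By Hahn--Banach, it is the supremum of the moduli of the $\sigma$-strongly continuous functionals which it dominates.

Let $Y$ be the subspace of those $\zeta\in V$ for which $(\zeta|\Gamma(\cdot))$ is $\sigma$-strongly continuous. We have just seen that the unit ball of $Y$ norms each vector of $\Gamma(R)$, so $\Gamma(R)\subseteq\overline Y$. As $Y$ also contains $V\cap\Gamma(R)^\perp$, it is dense in $V$.

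Fix $\zeta\in Y$, and let $M$ act diagonally on $K=H\otimes\ell^2$. By continuity, there are $\eta_j\in K$ with $\sum_j\|\eta_j\|^2<\infty$ and $|(\zeta|\Gamma(b))|\leq\|\sum_jb_j\eta_j\|$. So there is $\eta\in K$ with
\begin{equation}\label{eq:zeta}
(\zeta|\Gamma(b))=\Big(\eta\Big|\sum_jb_j\eta_j\Big)\qquad(b\in R).
\end{equation}
Choose $\gamma\in H$ with $\|x\gamma\|^2=\|(1\otimes x)\zeta\|^2+\|x\eta\|^2$ for $x\in M$. Define contractive $M$-module maps $s\colon x\gamma\mapsto(1\otimes x)\zeta$ and $c\colon x\gamma\mapsto x\eta$, both vanishing on $(M\gamma)^\perp$. Then $s\in eE$. Replacing $b$ by $x^*b$ in \eqref{eq:zeta} shows that $s^*\Gamma(b)=\sum_jb_jc^*\eta_j$. By \eqref{eq:W} and \eqref{eq:rb}, it follows that $s_{\xi_j}\in\mf n_\psi$ with $\Lambda'(s_{\xi_j})=c^*\eta_j$. Therefore
\[ (\rho\otimes\psi)(ss^*)=\sum_j\|c^*\eta_j\|^2<\infty. \]
As $\zeta=s\gamma$, and $Y$ is dense in $V$, the supports of such elements $ss^*$ have supremum $e$.

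(5)$\Rightarrow$(1). Let $e_0$ be the supremum of the supports of the integrable $x\in(eQe)_+$. For such $x$ we have $x^{1/2}E\subseteq\hat S$, so it suffices to show that $e_0=e$. If not, let $\nu$ be a normal state on $Q$ supported under $e-e_0$. The set
\[ \mc K=\{x\in Q:0\leq x\leq e,\ \nu(x)\geq1/2\} \]
is convex and $\sigma$-weakly compact, and contains no integrable element. By \eqref{eq:sup}, the functionals $\omega_\xi\otimes\omega_{\Lambda(b)}$, with $\|\xi\|=1$ and $\|b\|\leq1$, have infinite supremum at each point of $\mc K$. Each is dominated by $\omega_\xi\otimes\psi$. So Lemma~\ref{lem:convex} gives normal states $\rho_n$ with $\rho_n\otimes\psi\geq4^n$ on $\mc K$. For $\rho=\sum_{n\geq1}2^{-n}\rho_n$, the weight $\rho\otimes\psi$ is infinite throughout $\mc K$. However, by (5) there is a net of positive elements of finite weight increasing to $e$, and this net eventually lies in $\mc K$, a contradiction.
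\end{proof}

\subsection{Hilbert space operators}

When both $(\id\otimes\psi)(e)$ and $(\varphi\otimes\id)(e)$ are bounded, $A$ induces a bounded operator $A_0$ on $H$, which belongs to $S$ and generates $eE$, \cite[Proposition~6.16, Theorem~6.22]{Daws}. For generation, the existence of $A_0$ is enough.

\begin{proposition}\label{prop:A0}
Suppose that $A(\mf m_\varphi)\subseteq\mf n_\varphi$, and that $A_0\in\mc B(H)$ satisfies $A_0\Lambda(x)=\Lambda(A(x))$ for $x\in\mf m_\varphi$. Then $\mf n_\psi A_0\subseteq S$, and $\lin\{\hat\alpha:\alpha\in\mf n_\psi A_0N\}$ is weak$^*$-dense in $eE$. In particular, $A$ has a Kraus representation. Moreover, $A_0\in S$ if and only if $(\varphi\otimes\id)(e)$ is bounded.
\end{proposition}
\begin{proof}
For $y\in\mf n_\psi$ define $t(y)\in eE$ by $t(y)\eta=e(\Lambda'(y)\otimes\eta)$. For $a,b\in\mf n_\varphi$, using \eqref{eq:rb},
\[ \big(\Lambda(a)\big|t(y)^*(\xi\otimes\Lambda(b))\big)=\big(A(b^*a)\Lambda'(y)\big|\xi\big)=\big(yA_0b^*\Lambda(a)\big|\xi\big)=\big(\Lambda(a)\big|b(yA_0)^*\xi\big). \]
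So $t(y)=\widehat{yA_0}$ by \eqref{eq:hat}. The images of the $t(y)$ span a dense subspace of $V$, which gives the density claim.

As $t(y)^*t(y)=(\omega_{\Lambda'(y)}\otimes\id)(e)$, formula \eqref{eq:sup} for $\varphi$ shows that $(\varphi\otimes\id)(e)$ is bounded exactly when $\sup_{\|y\|\leq1}\|t(y)\|<\infty$. This holds if $A_0\in S$, for then $t(y)=(y\otimes1)\widehat{A_0}$. Conversely, if it holds, let $(y_i)$ be positive contractions in $\mf n_\psi$ increasing to $1$. A weak$^*$ cluster point of $(t(y_i))$ lies in $eE$ and satisfies \eqref{eq:hat} with $\alpha=A_0$.
\end{proof}

The hypothesis is strictly weaker, even classically. Take a disjoint union of undirected edges, the $n$th joining vertices of weights $n$ and $1/n$. Then $A_0$ is unitary, while both degrees are unbounded.

\section{Weights of weak type}\label{sec:weak}

We recall some facts about the core, for which see \cite[Chapter~II]{Terp}. Let $\widetilde M=M\rtimes_{\sigma^\varphi}\mathbb R$, with centre $Z$. The dual action $\theta$ has fixed point algebra $M$, and the canonical trace satisfies $\tau\circ\theta_s=\exp(-s)\tau$. Integrating $\theta$ gives a faithful normal operator-valued weight $\Theta$ from $\widetilde M$ to $M$. A normal semifinite weight $\omega$ on $M$ has dual weight $\tilde\omega=\omega\circ\Theta=\tau(h_\omega\,\cdot\,)$, where $\theta_s(h_\omega)=\exp(-s)h_\omega$. Put
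\[ g^\omega_\lambda=1_{(\lambda,\infty)}(h_\omega),\qquad\mu_\omega(z)=\tau(zg_1^\omega)\qquad(\lambda>0,\ z\in Z_+). \]
Then $\mu_\omega$ is a normal weight on $Z$, and
\begin{equation}\label{eq:scale}
\mu_\omega(1)=\omega(1),\qquad\lambda\,\tau(zg^\omega_\lambda)=\mu_\omega(\theta_{-\log\lambda}(z)).
\end{equation}
The core of $\mathbb M_n\otimes M$ is $\mathbb M_n\otimes\widetilde M$, with centre $Z$ and trace $\Tr\otimes\tau$. For a positive diagonal matrix $d$, the density of $\Tr(d\,\cdot\,)\otimes\omega$ is $d\otimes h_\omega$. The same holds with $\mc B(\ell^2)$ in place of $\mathbb M_n$.

\begin{definition}
A projection $z\in Z$ is \emph{small} if $\limsup_{\lambda\to\infty}\lambda\,\tau(zg^\varphi_\lambda)<\infty$. The weight $\varphi$ is of \emph{weak type} if the small projections have supremum $1$.
\end{definition}

By \eqref{eq:scale}, finite weights are of weak type. Also by \eqref{eq:scale}, $\theta$ permutes the small projections, so their supremum lies in the centre of $M$. Passing to $M^\op$ replaces $\widetilde M$, $\tau$ and $h_\varphi$ by their opposites. Hence $\varphi$ is of weak type if and only if $\psi$ is.

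We shall use part of the main theorem of Haagerup and St\o rmer \cite{HS}: for normal positive functionals $\omega_1,\omega_2$ on any von Neumann algebra,
\[ \inf_{u\text{ unitary}}\|\omega_1-\omega_2(u^*\cdot u)\|=\|\mu_{\omega_1}-\mu_{\omega_2}\|. \]
A hermitian functional $\phi$ satisfies $\sup_{0\leq x\leq1}\phi(x)=\frac12(\|\phi\|+\phi(1))$. So this formula can be rewritten as
\begin{equation}\label{eq:HS}
\inf_u\sup_{0\leq x\leq1}\big(\omega_1(x)-\omega_2(u^*xu)\big)=\sup_{z\in Z,\ 0\leq z\leq1}\big(\mu_{\omega_1}(z)-\mu_{\omega_2}(z)\big).
\end{equation}

The next result characterises weak type without reference to the core.

\begin{theorem}\label{thm:rows}
Let $\varphi$ be a nfs weight on $M$.
\begin{enumerate}[(1)]
\item Suppose that $\varphi$ is of weak type. Let $(r_j)$ be a sequence in $M$ with $\sum_jr_jr_j^*\leq1$, and let $(\rho_j)$ be a summable sequence of positive numbers. Then the normal weight $x\mapsto\sum_j\rho_j\varphi(r_j^*xr_j)$ is semifinite.
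\item Suppose that $\varphi$ is not of weak type. Then there are a non-zero projection $p\in M$, a sequence $(r_j)$ in $M$ with $\sum_jr_jr_j^*=p$, and a summable positive sequence $(\rho_j)$, such that $\sum_j\rho_j\varphi(r_j^*xr_j)=\infty$ for every non-zero $x\in(pMp)_+$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) We may assume that $\sum_j\rho_j\leq1$. If the weight is not semifinite, it is infinite on $(pMp)_+\setminus\{0\}$ for some projection $p\neq0$. For any non-zero projection $f\leq p$ in $\widetilde M$, the element $\Theta(f)=p\Theta(f)p$ of the extended positive cone dominates a non-zero element of $(pMp)_+$. Hence
\begin{equation}\label{eq:inf}
\sum_j\rho_j\tilde\varphi(r_j^*fr_j)=\sum_j\rho_j\varphi(r_j^*\Theta(f)r_j)=\infty.
\end{equation}

Choose a small projection $z$ with $zp\neq0$, say with $\tau(zg^\varphi_\lambda)\leq C/\lambda$ for $\lambda\geq\lambda_0$. For such $\lambda$, let $q$ be the supremum over $j$ of the left supports of $zr_jg^\varphi_{\lambda/\rho_j}$. Then
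\[ \tau(q)\leq\sum_j\tau(zg^\varphi_{\lambda/\rho_j})\leq C/\lambda. \]
Fix $\lambda$ so large that $\tau(q)<\tau(zp)$. Then $zp\wedge(1-q)\neq0$, so this projection dominates a non-zero projection $f$ of finite trace. By construction, $r_j^*fr_j$ is supported under $1-g^\varphi_{\lambda/\rho_j}$, where $h_\varphi\leq\lambda/\rho_j$. Therefore
\[ \sum_j\rho_j\tilde\varphi(r_j^*fr_j)\leq\lambda\sum_j\tau(r_j^*fr_j)=\lambda\sum_j\tau(fr_jr_j^*f)\leq\lambda\tau(f)<\infty, \]
contradicting \eqref{eq:inf}.

(2) Let $c\neq0$ be the complement of the supremum of the small projections, a central projection of $M$. Let $\nu$ be a normal state on $M$ with support $p\leq c$. We claim that for each $L\geq1$ there are finitely many $u_j\in M$ and $d_j>0$ with
\begin{equation}\label{eq:claim}
\sum_ju_ju_j^*=1,\qquad\sum_jd_j\leq2,\qquad\sum_jd_j\varphi(u_j^*xu_j)\geq L\nu(x)-2\quad(0\leq x\leq1).
\end{equation}

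By \cite{HaagerupWeights} and \cite{PT}, $\varphi$ is a sum of normal positive functionals. Let $(\omega_F)$ be the increasing net of finite partial sums. The dual weights increase to $\tilde\varphi$, so $h_{\omega_F}$ increases to $h_\varphi$ in the sense of forms, and hence converges in the strong resolvent sense. For $z\in Z_+$ and $\lambda>0$, it follows that
\begin{equation}\label{eq:mono}
\tau(zg^{\omega_F}_\lambda)\text{ increases with }F,\qquad\sup_F\tau(zg^{\omega_F}_\lambda)\geq\tau(zg^\varphi_\lambda).
\end{equation}
For the first statement, if $F\subseteq G$ then $g^{\omega_F}_\lambda\wedge(1-g^{\omega_G}_\lambda)=0$, so $g^{\omega_F}_\lambda\precsim g^{\omega_G}_\lambda$. For the second, approximate $1_{(\lambda,\infty)}$ from below by continuous functions of compact support, and use that $\tau(z\,\cdot\,)$ is lower semicontinuous.

Consider the $\sigma$-weakly compact convex set
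\[ \mc K=\{z\in Z:0\leq z\leq c,\ \mu_{L\nu}(z)\geq1\}. \]
It contains $c$. Each $z\in\mc K$ dominates a positive multiple of a non-zero projection under $c$, and no such projection is small. Hence $\sup_{k\geq1}2^k\tau(zg^\varphi_{2^k})=\infty$. By \eqref{eq:mono}, the bounded normal functionals $z\mapsto2^k\tau(zg^{\omega_F}_{2^k})$ have infinite supremum at each point of $\mc K$. Apply Lemma~\ref{lem:convex}, and use \eqref{eq:mono} to replace the finitely many $\omega_F$ which occur by a single $\omega\leq\varphi$. We obtain a finitely supported probability vector $(a_k)_{k\geq1}$ with
\[ \sum_ka_k2^k\tau(zg^\omega_{2^k})\geq L\qquad(z\in\mc K). \]

Let $d=\operatorname{diag}(d_j)\in\mathbb M_n$ have the entry $2^{-k}$ repeated $\lceil a_k2^k\rceil$ times, for each $k$. Then $\sum_jd_j\leq\sum_k(a_k+2^{-k})=2$. On $\mathbb M_n\otimes M$ consider
\[ \omega_1=\Tr(e_{11}\,\cdot\,)\otimes L\nu,\qquad\omega_2=\Tr(d\,\cdot\,)\otimes\omega. \]
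Then $\mu_{\omega_1}=\mu_{L\nu}$ has mass $L$ and is supported under $c$, while $\mu_{\omega_2}(z)=\sum_j\tau(zg^\omega_{1/d_j})\geq L$ for $z\in\mc K$. For $z\in Z$ with $0\leq z\leq1$, considering separately the cases $zc\in\mc K$ and $zc\notin\mc K$, we find that
\[ \mu_{\omega_1}(z)-\mu_{\omega_2}(z)\leq\mu_{\omega_1}(zc)-\mu_{\omega_2}(zc)\leq1. \]
By \eqref{eq:HS}, there is a unitary $u\in\mathbb M_n\otimes M$ with $\omega_1(e_{11}\otimes x)\leq\omega_2(u^*(e_{11}\otimes x)u)+2$ for $0\leq x\leq1$. The first row $(u_j)$ of $u$ satisfies \eqref{eq:claim}, and the claim is proved.

For each $m\geq1$ apply the claim with $L=8^m$, giving $u_{m,j}$ and $d_{m,j}$. Set
\[ r_{m,j}=2^{-m/2}pu_{m,j},\qquad\rho_{m,j}=2^{-m}d_{m,j}. \]
Then $\sum_{m,j}r_{m,j}r_{m,j}^*=p$ and $\sum_{m,j}\rho_{m,j}\leq2$. If $0\leq x\leq p$ is non-zero then $\nu(x)>0$, and so
\[ \sum_{m,j}\rho_{m,j}\varphi(r_{m,j}^*xr_{m,j})\geq\sup_m4^{-m}\big(8^m\nu(x)-2\big)=\infty. \qedhere \]
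\end{proof}

\section{Removing integrability}\label{sec:main}

We now let the graph vary, and write $S(V)$ for the bimodule $S$ attached to $V$.

\begin{theorem}\label{thm:main}
Let $\varphi$ be a nfs weight on a von Neumann algebra $M$. The following are equivalent:
\begin{enumerate}[(1)]
\item every projection $e\in M\vnten M^\op$ satisfies the equivalent conditions of Theorem~\ref{thm:kraus};
\item the map $V\mapsto S(V)$ is injective on HS quantum relations;
\item $S(V)\neq\{0\}$ for every non-zero HS quantum relation $V$;
\item $M$ is finite, or $\varphi$ is of weak type.
\end{enumerate}
\end{theorem}
\begin{proof}
If (1) holds then each $V$ is the closed span of the images of the $\hat\alpha$ with $\alpha\in S(V)$, so (2) holds. Clearly (2) implies (3).

(3)$\Rightarrow$(4). Suppose that $M$ is not finite and that $\varphi$ is not of weak type. There are a non-zero projection $f\in M$ and a sequence $(v_j)$ in $M$ with $v_j^*v_k=\delta_{jk}f$. Apply Theorem~\ref{thm:rows}(2) to $(N,\psi)$, giving $p$, $(r_j)$ and $(\rho_j)$. The sum
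\[ w=\sum_jv_j\otimes r_j^*\in M\vnten N \]
converges strongly, and $w^*w=f\otimes p$. So $e=ww^*$ is a non-zero projection.

Let $t\in eE$ be non-zero. Then $t=ws$, where $s=w^*t=(f\otimes p)s$ is non-zero. Choose a unit vector $\xi\in fH$ with $s_\xi\neq0$, and put $x=s_\xi^*s_\xi$, a non-zero element of $(pNp)_+$. As $w^*(v_j\xi\otimes\eta)=\xi\otimes r_j\eta$, we have $t_{v_j\xi}=s_\xi r_j$, and so
\[ \sum_j\rho_jT(tt^*)(v_j\xi)=\sum_j\rho_j\psi(r_j^*xr_j)=\infty. \]
The $v_j\xi$ are unit vectors and $(\rho_j)$ is summable, so $tt^*$ is not integrable. Hence $S(\im e)=\{0\}$.

(4)$\Rightarrow$(1). We check Theorem~\ref{thm:kraus}(5). Suppose first that $M$ is finite. As in the proof of Theorem~\ref{thm:norm}, there are projections $q_F\in N$ of finite weight increasing to $1$. The projections $e_F=e\wedge(1\otimes q_F)$ are integrable. Also $e-e_F\precsim1\otimes(1-q_F)$ in the finite algebra $M\vnten N$, so applying the centre-valued trace shows that $e_F$ increases to $e$. Thus each $\rho\otimes\psi$ is semifinite on $eQe$.

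Now suppose that $\varphi$, and hence $\psi$, is of weak type. Write $\rho=\sum_j\rho_j\omega_{\delta_j}$ with $(\delta_j)$ orthonormal. Let $t\in eE$ be a contraction and set $r_j=t_{\delta_j}$, so that $\sum_jr_jr_j^*\leq t^*t\leq1$. For $y\in N_+$,
\[ (\rho\otimes\psi)(tyt^*)=\sum_j\rho_j\psi(r_j^*yr_j). \]
By Theorem~\ref{thm:rows}(1), this is finite along a net $(y_i)$ increasing to $1$. Then $ty_it^*$ increases to $tt^*$. The supports of the elements $tt^*$ have supremum $e$, by Lemma~\ref{lem:cyclic}, and so $\rho\otimes\psi$ is semifinite on $eQe$.
\end{proof}

\subsection{Weaver quantum relations}

A \emph{quantum relation} in the sense of \cite{Weaver} is a weak$^*$-closed $N$-bimodule $\mc T\subseteq\mc B(H)$. There are order-preserving maps between these and HS quantum relations, namely
\[ \mc S(V)=\overline{S(V)}^{\,w^*},\qquad\mc V(\mc T)=\overline{\lin}\{\im\hat\alpha:\alpha\in\mc T\cap\mf n_{\varphi^{-1}}\}. \]
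For $\mc B(K)$ with its trace these are the maps of \cite[Theorem~4.13]{Daws}, see \cite[Example~7.18]{Daws}. The following is a weighted analogue of that theorem.

\begin{theorem}\label{thm:galois}
Let $\varphi$ be of weak type. Then $S(\mc V(\mc T))=\mc T\cap\mf n_{\varphi^{-1}}$ for every quantum relation $\mc T$, and
\begin{equation}\label{eq:galois}
\mc S(V)\subseteq\mc T\quad\iff\quad V\subseteq\mc V(\mc T)
\end{equation}
for every HS quantum relation $V$. Consequently $\mc S$ and $\mc V$ restrict to mutually inverse bijections between their images.
\end{theorem}
\begin{proof}
Clearly $\mc T\cap\mf n_{\varphi^{-1}}\subseteq S(\mc V(\mc T))$. For the converse, we show that any normal functional $\phi$ which annihilates $\mc T$ also annihilates $S(\mc V(\mc T))$. Write $\phi(\alpha)=\sum_j(\xi_j|\alpha\eta_j)$, where both sequences are square summable, and the $\xi_j$ are non-zero and orthogonal. Choose $\gamma\in H$ with $\|y\gamma\|^2=\sum_j\|y\eta_j\|^2$ for $y\in N$. Define $r_j\in M$ by letting $r_j^*$ send $y\gamma$ to $y\eta_j$ and vanish on $(N\gamma)^\perp$. Then $\sum_jr_jr_j^*\leq1$. For $\alpha\in\mc B(H)$ put
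\[ \Phi(\alpha)=\sum_jr_j\alpha^*\xi_j\in\overline{N\gamma},\qquad\text{so that}\qquad\phi(\alpha y)=(\Phi(\alpha)|y\gamma)\quad(y\in N). \]
In particular, $\Phi$ vanishes on $\mc T$.

By Theorem~\ref{thm:rows}(1), the $a\in M$ with $\sum_j\|\xi_j\|^2\varphi(r_j^*a^*ar_j)<\infty$ are $\sigma$-weakly dense. For such $a$, the orthogonal sum $\zeta_a=\sum_j\xi_j\otimes\Lambda(ar_j)$ converges, and \eqref{eq:hat} gives
\[ \hat\alpha^*\zeta_a=a\Phi(\alpha)\qquad(\alpha\in\mf n_{\varphi^{-1}}). \]
Taking $\alpha\in\mc T\cap\mf n_{\varphi^{-1}}$ shows that $\zeta_a\perp\mc V(\mc T)$. So for $\alpha\in S(\mc V(\mc T))$ we have $a\Phi(\alpha)=0$ for all such $a$. Hence $\Phi(\alpha)=0$, and $\phi(\alpha)=0$, as required.

If $V\subseteq\mc V(\mc T)$, it follows that $S(V)\subseteq\mc T$, and so $\mc S(V)\subseteq\mc T$. Conversely, if $S(V)\subseteq\mc T$ then $V\subseteq\mc V(\mc T)$ by Theorem~\ref{thm:main}. The last claim is a formal consequence of \eqref{eq:galois}.
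\end{proof}

If $M$ is not finite then weak type is also necessary for \eqref{eq:galois}: take $\mc T=\{0\}$ and use Theorem~\ref{thm:main}. For finite $M$, we do not determine which further weights satisfy \eqref{eq:galois}.

\begin{corollary}\label{cor:bij}
For any nfs weight $\varphi$, the map $\mc S$ is a bijection from HS quantum relations onto quantum relations if and only if $M$ is a product of matrix algebras.
\end{corollary}
\begin{proof}
Sufficiency is \cite[Proposition~7.2]{Daws}; see also \cite{Was}. Suppose that $\mc S$ is a bijection. As $N$ is in its image, $N\cap\mf n_{\varphi^{-1}}$ is weak$^*$-dense in $N$. Now $\varphi^{-1}(y^*y)=y^*\varphi^{-1}(1)y$ for $y\in N$. It follows that $\varphi^{-1}(1)$ is affiliated with the centre of $N$ and has no infinite part. By faithfulness it is also injective. So $1$ is a sum of central projections $c$ for which $\varphi^{-1}(c)$ is bounded and invertible in $Nc$.

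Normalising $\varphi^{-1}$ gives a normal conditional expectation $\mc B(cH)\to Nc$, and the range of such a map is atomic, \cite{Tomiyama}. Thus $M=\prod_i\mc B(K_i)$, with $\varphi$ given by densities $k_i$, and $\varphi^{-1}$ is finite on the unit of each block. By \cite[Lemma~7.13]{Daws}, this means that $\Tr(k_i^{-1})<\infty$.

As $\mc S$ is injective, so is $V\mapsto S(V)$. By Theorem~\ref{thm:main} and Proposition~\ref{prop:semifinite} below, either $M$ is finite or each $k_i$ is bounded. In both cases each $K_i$ is finite-dimensional.
\end{proof}

\section{Examples}\label{sec:egs}

\subsection{Semifinite algebras}

\begin{proposition}\label{prop:semifinite}
Let $\tau_0$ be a nfs trace on $M$, let $\varphi=\tau_0(k\,\cdot\,)$, and put $p_\lambda=1_{(\lambda,\infty)}(k)$. Then $\varphi$ is of weak type if and only if the central projections $c\in M$ with $\limsup_{\lambda\to\infty}\lambda\,\tau_0(cp_\lambda)<\infty$ have supremum $1$.
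\end{proposition}
\begin{proof}
Here $\widetilde M=M\vnten L^\infty(\mathbb R)$, with $\tau=\tau_0\otimes\exp(-s)\,ds$ and $h_\varphi=k\otimes\exp(s)$. Let $z\leq1\otimes1_{[-n,n]}$ be a central projection, and let $y$ be the central element of $M$ obtained by integrating $z$ against $ds$. Then
\[ \exp(-n)\,\tau_0(yp_{\lambda\exp(n)})\leq\tau(zg^\varphi_\lambda)\leq\exp(n)\,\tau_0(yp_{\lambda\exp(-n)}). \]
So $z$ is small exactly when $\limsup_\lambda\lambda\tau_0(yp_\lambda)<\infty$. Thus, if $c$ is as in the statement, each $c\otimes1_{[-n,n]}$ is small. Conversely, if $z$ is small then each $c_\epsilon=1_{(\epsilon,\infty)}(y)$ is as in the statement, and $z\leq\sup_{\epsilon>0}c_\epsilon\otimes1$.
\end{proof}

In particular every trace is of weak type, and on $\mc B(K)$ the condition says that $k$ is bounded. On a II$_\infty$ factor, for each $a>0$ there is a density with $\tau_0(p_\lambda)=\lambda^{-a}$ for $\lambda\geq1$. For this weight, every adjacency operator has a Kraus representation when $a\geq1$, while for $a<1$ there is a non-zero $V$ with $S(V)=\{0\}$.

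\begin{example}\label{eg:nosub}
Let $\varphi$ be the trace on a II$_\infty$ factor $M$, so that Theorem~\ref{thm:main} applies to every graph. We find a non-zero $e$ with no non-zero integrable subprojection in $M\vnten N$.

Choose orthogonal projections $q_n\in M$ with $\varphi(q_n)=4^{-n}$, and a non-zero projection $f$ of finite trace in the factor $M\vnten N$. As $q_n\otimes1$ has infinite trace, there are $w_n\in M\vnten N$ with $w_n^*w_n=f$ and $w_nw_n^*\leq q_n\otimes1$. Put $w=\sum_{n\geq1}2^{-n/2}w_n$, so that $w^*w=f$, and let $e=ww^*$. A subprojection of $e$ has the form $x=wyw^*$ with $y\leq f$. If $x$ is integrable, then
\[ 2^{-n}(\varphi\otimes\psi)(y)=(\varphi\otimes\psi)\big((q_n\otimes1)x(q_n\otimes1)\big)\leq4^{-n}\|T(x)\| \]
for every $n$, and so $x=0$.
\end{example}

\subsection{Factors of type III}

For a factor $M$, the action $\theta$ on $Z$ is ergodic; it is the flow of weights, \cite[Chapter~XII]{Tak}. In type III$_\lambda$ with $0<\lambda\leq1$ this flow is periodic or trivial, and so has an invariant normal state.

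\begin{proposition}\label{prop:III}
Let $M$ be a type III factor with separable predual. If the flow of weights has an invariant normal state, then the nfs weights of weak type are exactly the finite ones. Otherwise, $M$ has an infinite nfs weight of weak type.
\end{proposition}
\begin{proof}
Let $m$ be an invariant normal state; by ergodicity it is faithful. Let $z\neq0$ be small for $\varphi$. By \eqref{eq:scale}, there are $C$ and $s_0$ with $\mu_\varphi(\theta_{-s}(z))\leq C$ for $s\geq s_0$. This bound passes to the $\sigma$-weakly closed convex hull of these elements. A cluster point of the averages $n^{-1}\int_{s_0}^{s_0+n}\theta_{-s}(z)\,ds$ is invariant, and so equals $m(z)1$. Hence $\varphi(1)=\mu_\varphi(1)\leq C/m(z)<\infty$.

Now suppose that there is no invariant normal state. By averaging, there is also none for the single automorphism $\kappa=\theta_{-\log2}$. Hajian and Kakutani \cite{HK} showed that a non-singular automorphism with no equivalent finite invariant measure has a weakly wandering set of positive measure. So there are a non-zero projection $z\in Z$ and integers $0\leq n_1<n_2<\cdots$ with the $\kappa^{n_k}(z)$ mutually orthogonal.

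Let $\omega$ be a faithful normal state on $M$, and let $d\in\mc B(\ell^2)$ be diagonal, with the entry $2^{-n_k}$ repeated $2^{n_k}$ times for each $k$. Then $\varphi=\Tr(d\,\cdot\,)\otimes\omega$ is an infinite nfs weight on $\mc B(\ell^2)\vnten M\cong M$. By \eqref{eq:scale},
\[ \lambda\,(\Tr\otimes\tau)(zg^\varphi_\lambda)=\sum_k2^{n_k}\lambda\,\tau\big(zg^\omega_{2^{n_k}\lambda}\big)=\mu_\omega\Big(\theta_{-\log\lambda}\Big(\sum_k\kappa^{n_k}(z)\Big)\Big)\leq1. \]
So $z$ is small. The supremum of the small projections is central in the factor $M$, and hence equals $1$.
\end{proof}

\appendix

\section{Convexity and orthogonalisation}\label{sec:app}

The first lemma is a familiar form of the minimax principle.

\begin{lemma}\label{lem:convex}
Let $\mc K$ be a non-empty compact convex set, and let $\mc F$ be a family of continuous affine real functions on $\mc K$ with $\sup_{\phi\in\mc F}\phi(x)>L$ for each $x\in\mc K$. Then some finite convex combination of members of $\mc F$ is at least $L$ throughout $\mc K$.
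\end{lemma}
\begin{proof}
By compactness there are $\phi_1,\dots,\phi_n\in\mc F$ with $\max_k\phi_k>L$ on $\mc K$. Separate the compact convex set $(\phi_1,\dots,\phi_n)(\mc K)$ from $(-\infty,L]^n$. The separating functional is bounded above on the latter set, so has non-negative coefficients, which we normalise to have sum $1$.
\end{proof}

Call a projection $f\in Q$ \emph{regular} if it is the supremum of the supports of the integrable elements of $(fQf)_+$. The next lemma needs some care, because a dense subspace of a non-separable Hilbert space need not contain an orthonormal basis.

\begin{lemma}\label{lem:orth}
Every regular projection is a sum of orthogonal integrable projections in $Q$.
\end{lemma}
\begin{proof}
Suppose first that $f$ is regular and $\sigma$-finite. Countably many integrable $x_n$ then have supports with supremum $f$. For small $\epsilon_n>0$, the element $x=\sum_n\epsilon_nx_n$ is an integrable contraction with support $f$. Its spectral projections for the intervals $(\frac1{n+1},\frac1n]$ are as required.

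If $p\in N$ is a $\sigma$-finite projection, then $\bigvee_{s\in\mathbb Q}\sigma^\psi_s(p)$ is $\sigma$-finite and lies in the centraliser of $\psi$. So there are $\sigma$-finite projections $(p_i)_{i\in I}$ in the centraliser with sum $1$. Adding zeros if necessary, choose also projections $(q_i)_{i\in I}$ in $\mc B(H)$, of rank at most one, with sum $1$. For $X\subseteq I$ put
\[ q_X=\sum_{i\in X}q_i,\qquad p_X=\sum_{i\in X}p_i,\qquad P_X=q_X\otimes p_X. \]
If $X$ is countable then $P_X$ is $\sigma$-finite. Conversely, each $\sigma$-finite projection of $Q$ lies under $P_X$ for some countable $X$, since a normal state is non-zero on only countably many of the $q_i\otimes p_j$. As $p_X$ is in the centraliser, $T(P_XxP_X)(\xi)\leq T(x)(q_X\xi)$. So compression by $P_X$ preserves integrability.

We prove the result for all regular $f\leq P_X$ by induction on the cardinal $\kappa=|X|$; the case $X=I$ is the lemma. The countable case has been done, so let $\kappa$ be uncountable. For $i,j\in X$, the left support of $f(q_i\otimes p_j)$ is $\sigma$-finite, and so lies under $P_{Y(i,j)}$ for some countable $Y(i,j)\subseteq X$. Say that $Y\subseteq X$ is \emph{closed} if $Y(i,j)\subseteq Y$ whenever $i,j\in Y$. For such $Y$ we have $fP_Y=P_YfP_Y$, so $P_Y$ commutes with $f$.

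Enumerate $X$ by the ordinals less than $\kappa$, and let $X_\beta$ be the smallest closed set containing the elements with index less than $\beta$. This is an increasing chain, continuous at limit ordinals, with $X_0=\emptyset$, with union $X$, and with $|X_\beta|<\kappa$ for $\beta<\kappa$. Hence
\[ f=\sum_{\beta<\kappa}fR_\beta,\qquad\text{where}\quad R_\beta=P_{X_{\beta+1}}-P_{X_\beta}. \]
If $x\in(fQf)_+$ is integrable, then so is
\[ R_\beta xR_\beta\leq2P_{X_{\beta+1}}xP_{X_{\beta+1}}+2P_{X_\beta}xP_{X_\beta}. \]
A vector in the image of $fR_\beta$ which is annihilated by every such $R_\beta xR_\beta$ is annihilated by every such $x$, and so is zero. Thus $fR_\beta$ is regular. It lies under $P_{X_{\beta+1}}$, so the inductive hypothesis applies to it.
\end{proof}

\end{document}
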